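\documentclass[11pt, twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{fact}[theor]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\newtheorem{assump}[theor]{Assumption}
\newtheorem{observation}[theor]{Observation}
\newtheorem{termin}[theor]{Terminology and notation}

\newcommand{\mbS}{\mathbf{S}}
\newcommand{\mbT}{\mathbf{T}}
\newcommand{\mbK}{\mathbf{K}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\title[Finite semigroups]{A zero-one law of finite semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mbS_n$ be the set of semigroups with universe $\{1,\ldots,n\}$. We prove that the proportion of members of $\mbS_n$ which satisfy a given first-order sentence tends to 0 or 1. The limit is computable from the sentence, and it is unchanged if semigroups are counted up to isomorphism. For arbitrary binary operations such proportions are known not to converge. On the way we show that, under either way of counting, the proportion of semigroups of order $n$ which are not 3-nilpotent is at most $n^{-n/32}$ for large $n$. In particular this proves the conjecture that almost all isomorphism classes of finite semigroups are 3-nilpotent.
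\end{abstract}

\maketitle

\section{Introduction}

\noindent
The study of logical limit laws began with the theorem of Glebskii, Kogan, Liogonkii and Talanov \cite{Gleb} and Fagin \cite{Fag} that a first-order sentence about relations holds either in almost all or in almost no finite structures. A recurring question since then has been what happens when the structures are constrained. Let $\mbK_n$ be a class of structures with universe $[n]=\{1,\ldots,n\}$. One speaks of a labelled {\em limit law} if, for each first-order sentence, the proportion of its models in $\mbK_n$ converges, and of a {\em zero-one law} if all the limits are 0 or 1. The unlabelled versions count isomorphism classes instead. There are zero-one laws for partial orders \cite{Com}, for graphs without a given clique \cite{KPR} and for metric spaces with distances in $\{1,\ldots,r\}$, $r$ even \cite{MT}. Koponen \cite{Kop} obtained a limit law for almost $l$-partite graphs, whereas perfect graphs have none \cite{MN}.

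Less is known about algebraic structures. Lynch \cite{Lyn} proved a limit law for unary functions, and Freese \cite{Fre} compared labelled and unlabelled probabilities for algebras. Compton, Henson and Shelah \cite{CHS} showed that a single binary operation has no limit law, and that its almost sure theory is undecidable. The most basic constraint on a binary operation is associativity. To our knowledge it has remained open whether finite semigroups have a limit law.

There are two obstacles. The first concerns the typical structure. A semigroup is {\em 3-nilpotent} if all products $xyz$ are equal. In 1976 Kleitman, Rothschild and Spencer \cite{KRS} stated that almost all semigroups on $[n]$ are 3-nilpotent. Parts of their argument are only sketched, and it does not cover isomorphism classes. Later work, which enumerates the 3-nilpotent semigroups \cite{DM, DFM}, treats the statement as a conjecture. The second obstacle is that a 3-nilpotent semigroup is essentially an arbitrary function $A\times A\to B$. So it looks much like the object for which convergence fails in \cite{CHS}.

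We deal with both by an argument similar in outline to that of \cite{Kop}. There a structure is split into a freely chosen part and a part for which there are comparatively few choices. Extension properties of the free part are then used twice. They make the splitting unique and definable, and they drive a back-and-forth argument in which rare local objects are matched separately. For us the free part is the multiplication table of a minimal generating set. Its extension properties force almost all other products to coincide, and the rare objects are equations such as $xy=b$ with boundedly many solutions $y$.

Let $\mbS_n$ be the set of semigroups with universe $[n]$. Our main result is the following.

\begin{theor}\label{main}
For every first-order sentence $\varphi$ in the language with one binary function symbol, the proportion of $S\in\mbS_n$ which satisfy $\varphi$ tends to 0 or 1 as $n\to\infty$. The proportion of isomorphism classes which satisfy $\varphi$ has the same limit. There is an algorithm which computes the limit from $\varphi$.
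\end{theor}

\noindent
The proof relies on a structure theorem.

\begin{theor}\label{structure}
(i) For large $n$, the proportion of semigroups of order $n$ which are not 3-nilpotent is at most $n^{-n/32}$, both in $\mbS_n$ and among isomorphism classes.\\
(ii) $|\mbS_n|\sim\sum_{t=1}^{n-1}\binom nt t^{(n-t)^2+1}$, and the number of isomorphism classes is asymptotic to $|\mbS_n|/n!$.
\end{theor}

\noindent
The qualitative labelled statement and the formula for $|\mbS_n|$ are those of \cite{KRS}, where the idea of starting from a minimal generating set also originates. We give a complete proof, with an error term that covers isomorphism classes.

The zero-one law holds by a narrow margin. In a typical semigroup, with $t=|B|$, the equation $xy=b$ has on average $\mu=2\ln t+o(1)$ solutions $y\in A$. Hence the expected number of pairs $(x,b)\in A\times B$ without a solution is $\mu t^2e^{-\mu}\sim\mu$, which grows only logarithmically. Logarithmic effects of this kind are familiar from sparse random graphs \cite{SS, LS}. We organise them with a predimension function, a tool due to Hrushovski \cite{Hru} which Baldwin and Shelah \cite{BS} applied to zero-one laws.

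Section~\ref{dec} finds the approximate size of a minimal generating set. Section~\ref{ext} estimates how often extension properties fail in its table. Section~\ref{uni} proves Theorem~\ref{structure} and gives a model of the random semigroup. Section~\ref{law} proves Theorem~\ref{main}.

\begin{termin}
We write $L=\ln n$ and assume throughout that $n$ is large. {\em Almost surely} means with probability tending to 1. The subsemigroup generated by $X$ is $\gen X$, and $XY=\{xy:x\in X,\ y\in Y\}$. A semigroup is {\em rigid} if its automorphism group is trivial. If $\mbK\subseteq\mbS_n$ is closed under isomorphism, then the number of its isomorphism classes is
\begin{equation}\label{orbit}
\frac1{n!}\sum_{S\in\mbK}|\Aut\, S|.
\end{equation}
For saturated models and back-and-forth systems see \cite{Hod}.
\end{termin}

\section{Decompositions}\label{dec}

\noindent
In this section we show that a minimal generating set usually omits about $n/\ln n$ elements.

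\begin{defin}
A {\em decomposition} of $S\in\mbS_n$ is a partition $(A,B)$ of $[n]$ such that $A$ generates $S$ and no proper subset of $A$ does. We always write $a=|A|$ and $t=|B|$. By minimality, $xy\in B\cup\{x,y\}$ for $x,y\in A$. The {\em table} of the decomposition is the function $M:A\times A\to B\cup\{\mathsf l,\mathsf r\}$, where $\mathsf l,\mathsf r$ are new symbols, given by
$$M(x,y)=xy \text{ if } xy\in B,\qquad M(x,y)=\mathsf l \text{ if } xy=x,\qquad M(x,y)=\mathsf r \text{ otherwise.}$$
\end{defin}

\begin{observation}\label{obs}
(a) Every $S\in\mbS_n$ has a decomposition. If $S$ is 3-nilpotent then it has only one, and $B=S^2$.\\
(b) Take a partition $(A,B)$, an element $\theta\in B$ and any $M:A\times A\to B$. Let $M$ give the products on $A\times A$, and let all other products be $\theta$. The result is a 3-nilpotent semigroup $S(M,\theta)$. The 3-nilpotent semigroups with $S^2=B$ and zero $\theta$ are exactly those $S(M,\theta)$ for which $M$ takes every value in $B\setminus\{\theta\}$.\\
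(c) Consequently $|\mbS_n|\geq N$, where $N=\max_{1\le t<n}t^{(n-t)^2}$.
\end{observation}

\begin{lem}\label{determine}
Let $(A,B)$ be a decomposition of $S$ with table $M$.\\
(i) If $W\subseteq A$ and $B\subseteq\gen W$, then $S$ is determined by $A$, $M$, $W$ and the products $bw$ with $b\in B$, $w\in W$.\\
(ii) If $W_0\subseteq A$ and $|B\setminus\gen{W_0}|\le u$, then $B\subseteq\gen W$ for some $W$ with $W_0\subseteq W\subseteq A$ and $|W\setminus W_0|\leq 2u$.
\end{lem}

\pf
(i) The data give $sw$ for all $s\in S$ and $w\in W$. Hence they give the value of every word in $W$, and $sb$ for all $s\in S$, $b\in B$. Now all products with left factor in $A$ are known. If $b=w_1\cdots w_j$ with $w_i\in W$, then $bs=w_1(w_2(\cdots(w_js)))$ is known as well.

(ii) Start with $W=W_0$. As long as $B\not\subseteq\gen W$, choose $b\in B\setminus\gen W$ which is a product of as few members of $A$ as possible. Write $b=sz$, where $z\in A$ and $s$ is a shorter product. Then $s\in A$ or $s\in\gen W$. So adding at most two elements to $W$ puts $b$ into $\gen W$.
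\epf

\begin{defin}
The number $t$, and any partition $(A,B)$ with $|B|=t$, is called {\em rich} if $n/(3L)\leq t\leq n/L$.
\end{defin}

\begin{lem}\label{rich}
Put $Q(t)=4^n\min(t+2,n)^{a^2}n^{t\min(2t,a)}$, where $a=n-t$. At most $Q(t)$ members of $\mbS_n$ have a decomposition with $|B|=t$. There is $c>0$ such that $Q(t)\leq e^{-cn^2}N$ whenever $t$ is not rich.
\end{lem}

\pf
By Lemma~\ref{determine}(ii) with $W_0=\emptyset$, there is $W\subseteq A$ with $B\subseteq\gen W$ and $|W|\leq\min(2t,a)$. The first claim follows by counting the data in Lemma~\ref{determine}(i).

Taking $t=\lfloor n/(2L)\rfloor$ in the definition of $N$ gives
$$\ln N\geq n^2\big(L-\ln L-\ln2-1-o(1)\big).$$
If $t\geq 2n(\ln L)/L$, then $\ln Q(t)\leq naL+O(n)\leq n^2(L-2\ln L)+O(n)$, which suffices. Otherwise put $\tau=(t+2)L/n$. Then
$$t^2L=o(n^2),\qquad a^2=n^2\big(1-2\tau/L+o(1/L)\big),\qquad \ln(t+2)=L-\ln L+\ln\tau,$$
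and so $\ln Q(t)\leq n^2(L-\ln L+\ln\tau-2\tau+o(1))$. The concave function $\ln\tau-2\tau$ attains its maximum $-\ln 2-1$ only at $\tau=1/2$. If $t$ is not rich, then $\tau\leq 1/3+o(1)$ or $\tau\geq1$.
\epf

\section{Extension properties}\label{ext}

\begin{assump}{\bf (until Lemma~\ref{completions})}
A rich partition $(A,B)$ of $[n]$ is fixed. Thus
$$a\sim n,\qquad tL\leq n,\qquad (1-o(1))L\leq \frac a{t+2}\leq \frac at\leq3L.$$
Any function $M:A\times A\to B\cup\{\mathsf l,\mathsf r\}$ is called a table. A {\em completion} of $M$ is a semigroup which has the decomposition $(A,B)$ with table $M$.
\end{assump}

\begin{defin}
Let $M$ be a table.\\
(i) A symbol $b\in B$ is {\em frequent} if it occurs in at least $2a/3$ cells, no two of them in the same row or column. Otherwise it is {\em rare}. The set of rare symbols is denoted by $U$.\\
(ii) Row $x$ has the {\em extension property} if, for all $X\subseteq A\setminus\{x\}$, $Y\subseteq A$ and $C\subseteq B$ with
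$$|X|\geq a/3,\qquad |Y|\geq a/2,\qquad |C|\leq n^{0.7},$$
there are $x'\in X$ and $y\in Y$ with $M(x,y)=M(x',y)\in B\setminus C$. For columns the definition is transposed. The set of $x\in A$ whose row or column lacks the property is denoted by $K$.\\
(iii) Let $W_1$ consist of the $\lceil n/L\rceil$ smallest elements of $A$. The table is {\em separating} if at least $a-n^{0.7}$ different rows remain after restriction to the columns in $W_1$.
\end{defin}

\noindent
For $K_0\subseteq A$, let $\Omega(K_0)$ be the set of tables in which $\mathsf l$ and $\mathsf r$ occur only in rows and columns indexed by $K_0$. Then
\begin{equation}\label{omega}
|\Omega(K_0)|\leq t^{a^2}(1+2/t)^{2a|K_0|}\leq t^{a^2}n^{12|K_0|}.
\end{equation}

\begin{lem}\label{prob}
Let $M$ be uniformly distributed in $\Omega(K_0)$, for any $K_0\subseteq A$.\\
(i) The probability that $j$ given symbols are all rare is at most $n^{-jn/4}$.\\
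(ii) If $j\leq n^{0.7}+1$, then the probability that $j$ given rows all lack the extension property is at most $n^{-jn/10}$. The same holds for columns.\\
(iii) The probability that $M$ is not separating is at most $\exp(-n^{1.7}/2)$.
\end{lem}

\pf
The cells are independent. In each cell every symbol has probability at most $1/t$, and every symbol in $B$ has probability at least $1/(t+2)$.

(i) By K\"onig's theorem, the occurrences of a rare symbol are covered by fewer than $2a/3$ rows and columns. At least $a^2/3$ cells are left uncovered. There are at most $4^{aj}$ choices of covers for the $j$ symbols. Given the covers, a cell which must avoid $m$ symbols does so with probability at most $e^{-m/(t+2)}$. This gives the bound $4^{aj}\exp(-ja^2/(3t+6))\leq n^{-jn/4}$.

(ii) Let the rows be $x_1,\ldots,x_j$. Fix sets $X_i,Y_i,C_i$ which are to witness the failures; there are at most $4^{jn}$ choices. Delete $x_1,\ldots,x_j$ from every $X_i$, which leaves $|X_i|\geq0.3a$.

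Consider one column $y$ and put $I=\{i:y\in Y_i\}$. Reveal $s_i=M(x_i,y)$ for $i\in I$ in increasing order. Call $i$ {\em fresh} if $s_i\in B\setminus C_i$ and $s_i$ differs from the values revealed before. Whatever those values are, $i$ fails to be fresh with probability at most $(n^{0.7}+2+j)/t\leq n^{-1/4}$.

Suppose that $f$ indices are fresh. For each fresh $i$, the cells $(x',y)$ with $x'\in X_i$ must avoid $s_i$. These $f$ symbols are different, so this has conditional probability at most $\exp(-0.3af/(t+2))\leq n^{-f/4}$. Summing over the possible sets of fresh indices, column $y$ is consistent with all the failures with probability at most $(2n^{-1/4})^{|I|}$.

The columns are independent, and their sets $I$ have total size at least $ja/2$. So the probability in question is at most $4^{jn}(2n^{-1/4})^{ja/2}\leq n^{-jn/10}$.

(iii) If $M$ is not separating, then each of $j=\lceil n^{0.7}\rceil$ rows agrees on $W_1$ with an earlier row. This has probability at most $n^{2j}t^{-j|W_1|}\leq e^{-jn/2}$.
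\epf

\section{Unique decomposition: 3-nilpotency and rigidity}\label{uni}

\noindent
We first show that extension properties leave associativity very little room. Call a table {\em tame} if $|U|<n^{0.6}$ and $|K|\leq2n^{0.7}$, and write $A_0=A\setminus K$.

\begin{lem}\label{forced}
Let $S$ be a completion of a tame table $M$.\\
(i) There is $\theta\in S$ such that $xb=bx=\theta$ for all $x\in A_0$ and all frequent $b$.\\
(ii) $A_0A_0\subseteq B$, that is, $M\in\Omega(K)$.\\
(iii) If $K=U=\emptyset$, then $S$ is 3-nilpotent.
\end{lem}

\pf
(i) Let $c$ be frequent and put $Y=\{y\in A:c\in yA\}$, so that $|Y|\geq 2a/3$. If $y\in Y$ and $xy=x'y$, then $xc=x'c$ by associativity.

Suppose that $x\mapsto xc$ is not constant on $A_0$. Take $x$ in a smallest fibre, and let $X$ be the union of the other fibres. Then $|X|\geq|A_0|/2\geq a/3$. The extension property of row $x$ gives $x'\in X$ and $y\in Y$ with $xy=x'y$, a contradiction. So $xc$ has one value $\lambda(c)$ for all $x\in A_0$. Symmetrically, for frequent $b$ the product $bz$ has one value $\rho(b)$ for all $z\in A_0$.

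Now let $b,c$ be frequent. At least $2a/3-|K|$ elements $y\in A$ satisfy $b\in A_0y$, and at least as many satisfy $c\in yA_0$. Hence $b=xy$ and $c=yz$ for some $y\in A$ and $x,z\in A_0$. This gives $\rho(b)=bz=xc=\lambda(c)$. So all values of $\rho$ and $\lambda$ coincide.

(ii) Suppose that $x,y\in A_0$ and $xy=x$. If $u\in A$ and $ux$ is a frequent symbol, then $ux=(ux)y=\theta$. So all entries of column $x$ which belong to $B$ lie in $C=(U\cup\{\theta\})\cap B$. This contradicts the extension property of that column. The case $xy=y$ is symmetric.

(iii) By (i) and (ii), $xyz=\theta$ for all $x,y,z\in A$. In particular $\theta=x^3$ for some $x\in A\setminus\{\theta\}$, so $\theta\in B$ by minimality of $A$. Then $\theta z=\theta$ for $z\in A$, by (i). Thus every product of three or more generators is $\theta$.
\epf

\begin{lem}\label{completions}
(i) Every table has at most $\exp(O(n^{1.6}+n|U|))$ completions.\\
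(ii) A tame table has at most $\exp(O(n+n|U|))$ completions.\\
(iii) If $S$ is a completion of a separating table, then $|\Aut\,S|\leq e^{O(n)}$.
\end{lem}

\pf
(i) A frequent symbol occurs in at least $2a/9$ cells $(x,y)$ for which the sets $\{x,y\}$ are pairwise disjoint. Put each element of $A$ into $W_0$ independently with probability $n^{-0.4}$. A given frequent symbol is missing from $W_0W_0$ with probability at most $(1-n^{-0.8})^{2a/9}=o(1/n)$. So for some $W_0$ with $|W_0|\leq2n^{0.6}$, the set $W_0W_0$ contains all frequent symbols.

By Lemma~\ref{determine}, each completion is determined by a set $W$ with $|W|\leq2n^{0.6}+2|U|$ and by $t|W|$ products. Since $n^t\leq e^n$, the claim follows.

(ii) Every frequent symbol occurs in $A_0\times A_0$. So there is $W_0\subseteq A_0$ with $|W_0|\leq2t$ such that $W_0W_0$ contains them all. Given a completion, enlarge $W_0$ to $W$ by Lemma~\ref{determine}(ii), adding at most $2|U|$ elements. By Lemma~\ref{forced}(i), $bw=\theta$ when $b$ is frequent and $w\in W_0$. At most $4t|U|$ products in $B\times W$ remain. Hence there are at most $2^n\cdot n\cdot n^{4t|U|}$ completions.

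(iii) The pointwise stabiliser of $B\cup W_1$ has index at most $n^{t+|W_1|}=e^{O(n)}$. Its members permute $A$ and preserve the restricted rows. At most $2n^{0.7}$ elements share their restricted row with another element, so the stabiliser has order at most $n^{2n^{0.7}}$.
\epf

\noindent
{\bf Proof of Theorem~\ref{structure}(i).}
By (\ref{orbit}) and Observation~\ref{obs}(c), it is enough to prove
\begin{equation}\label{weighted}
\sum_{S\in\mbS_n\text{ not 3-nilpotent}}|\Aut\,S|\ \leq\ n^{-n/32}N.
\end{equation}
By Lemma~\ref{rich}, semigroups with a decomposition that is not rich contribute at most $(n+1)!\,e^{-cn^2}N$. Fix a rich partition. We divide the tables into three classes. For the first two we use Lemma~\ref{prob} with $K_0=A$, Lemma~\ref{completions}(i), and the bound $|\Aut\,S|\leq n!$.

{\em Class 1: $|U|\geq n^{0.6}$.} There are at most $t^{a^2}n^{12n}n^{j}n^{-jn/4}$ tables with $|U|=j$, and each has $e^{O(jn)}$ completions. The total contribution is at most $t^{a^2}\exp(-n^{1.6})$.

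{\em Class 2: $|U|<n^{0.6}$, and $M$ is not tame or not separating.} If $M$ is not tame, then $j=\lceil n^{0.7}\rceil$ rows, or that many columns, lack the extension property. So the class has at most
$$t^{a^2}n^{12n}\big(2n^jn^{-jn/10}+\exp(-n^{1.7}/2)\big)$$
tables, each with $\exp(O(n^{1.6}))$ completions. Again the contribution is at most $t^{a^2}\exp(-n^{1.6})$.

{\em Class 3: $M$ is tame and separating.} Put $k=|K|+|U|$. By Lemma~\ref{forced} we need only consider tables with $k\geq1$ and $M\in\Omega(K)$. Such a table has $j=\lceil k/3\rceil$ rare symbols, or $j$ rows lacking the extension property, or $j$ such columns. Choose $K$ and these $j$ objects, and apply (\ref{omega}) and Lemma~\ref{prob} with $K_0=K$. For a given $k$ this leaves at most $t^{a^2}n^{O(k)}n^{-kn/30}$ tables. By Lemma~\ref{completions}(ii) and (iii), each contributes at most $e^{O(kn)}$. The total is at most $t^{a^2}\sum_{k\geq1}n^{-kn/31}$.

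There are at most $2^n$ partitions, and $t^{a^2}\leq N$. This proves (\ref{weighted}).
\epf

\begin{defin}
Let $t_*$ be the real solution of $n-t=2t\ln t$, so that $t_*\sim n/(2L)$. The number $t$, and any partition with $|B|=t$, is {\em central} if $|t-t_*|\leq n^{0.9}$. Let $\mbT_n$ be the set of rigid 3-nilpotent $S\in\mbS_n$ for which $|S^2|$ is central.
\end{defin}

\begin{lem}\label{central}
(i) If $t$ is central, then $a/t=2\ln t+o(1)$.\\
(ii) If $t$ is rich but not central, then $t^{a^2}\leq N\exp(-n^{1.8})$.\\
(iii) $\sum_{S\in\mbS_n\setminus\mbT_n}|\Aut\,S|=o(N)$.
\end{lem}

\pf
The function $\psi(t)=(n-t)/t-2\ln t$ vanishes at $t_*$. On the rich range its derivative lies between $-10L^2/n$ and $-L^2/n$. This gives (i).

The derivative of $g(t)=(n-t)^2\ln t$ is $(n-t)\psi(t)$. Hence $g(t)\leq g(t_*)-L^2(t-t_*)^2/4$ on the rich range, while $\ln N\geq g(t_*)-O(L^2)$. This gives (ii).

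By (\ref{weighted}), Lemma~\ref{rich} and (ii), for (iii) it remains to count pairs $(S,\sigma)$, where $S$ is 3-nilpotent with central decomposition $(A,B)$ and $\sigma\neq\mathrm{id}$ is an automorphism. There are at most $n2^n$ choices for $B$ and the zero. As $\sigma$ preserves $A$ and $A$ generates $S$, it moves $m\geq2$ elements of $A$. Given $m$, there are at most $n^mt!\leq n^me^n$ choices for $\sigma$. It has at most $a^2-ma/2$ orbits on $A\times A$, and one entry from each orbit determines the table. So the number of pairs is at most $e^{O(n)}N\sum_{m\geq2}n^m(n/(3L))^{-mn/3}=o(N)$.
\epf

\noindent
{\bf Proof of Theorem~\ref{structure}(ii).}
For a central partition, the proportion of functions $M:A\times A\to B$ which are not onto is at most $t(1-1/t)^{a^2}=o(1)$. By Observation~\ref{obs}(b), there are thus $(1-o(1))\binom nt t^{a^2+1}$ 3-nilpotent semigroups with $|S^2|=t$, uniformly for central $t$. The other terms of the sum add up to $o(N)$, by Lemmas~\ref{rich} and~\ref{central}(ii). Both claims now follow from Lemma~\ref{central}(iii) and (\ref{orbit}).
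\epf

\noindent
The same facts give the following.

\begin{cor}\label{model}
Let $M:A\times A\to B$ be uniformly random. Suppose that $S(M,\theta)$ almost surely satisfies the sentence $\varphi$, uniformly over central partitions $(A,B)$ and $\theta\in B$. Then the proportion of models of $\varphi$ tends to 1, both in $\mbS_n$ and among isomorphism classes.
\end{cor}

\section{A zero-one law}\label{law}

\noindent
We write down a theory $T$, show that its axioms hold almost surely, and prove that it is complete.

\subsection{Equations and predimension}

Let $S$ be a 3-nilpotent semigroup, possibly infinite, with zero $\theta$. The sets $B=S^2$ and $A=S\setminus B$ are definable.

\begin{defin}
A {\em configuration} is a finite semigroup $F$, partitioned into $F_A$ and $F_B$, with an element $\theta\in F_B$ such that $F_AF_A\subseteq F_B$ and all other products equal $\theta$. Homomorphisms of configurations must respect the two parts. A finite subsemigroup $F$ of $S$ is a configuration with $F_A=F\cap A$ and $F_B=F\cap B$. Put
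$$\delta(F)=|F|-1-|F_A|^2.$$
\end{defin}

\noindent
If $X$ is finite and disjoint from $F$, then $\delta(\gen{F\cup X})\leq\delta(F)+|X|$. We call $\gen{F\cup X}$ {\em free on $X$ over $F$} if equality holds. This means that the products $xy$, with $x,y\in(F\cup X)\cap A$ not both in $F$, are pairwise different and lie outside $F\cup X$. Hence an isomorphism $F\to F'$ and a part-preserving bijection $X\to X'$ extend to an isomorphism of free extensions.

\begin{defin}
The {\em terms over $F$}, in an unknown $y$, are $yy$, the expressions $xy$ and $yx$ for $x\in F_A$, and the constants $b\in F_B$. An {\em equation over $F$} is an unordered pair of different terms which are not both constants. The one or two elements of $F$ occurring in it are its {\em parameters}. A {\em solution} is an element $y\in A$, other than a parameter, at which the two terms have the same value. The equations with two parameters have five {\em shapes}:
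$$xy=b,\qquad yx=b,\qquad xy=x'y,\qquad yx=yx',\qquad xy=yx'\qquad(x\neq x').$$
For a finite subsemigroup $F$ and an integer $J\geq0$, put
$$\delta_J(F)=\delta(F)-2\,\big|\{\text{equations over $F$ with at most $J$ solutions}\}\big|.$$
Call an equation {\em sparse} if it has finitely many solutions. Define $\delta^*(F)$ like $\delta_J(F)$, but counting the sparse equations.
\end{defin}

\noindent
Clearly $\delta_J(F)$ is non-increasing in $J$ and equals $\delta^*(F)$ for large $J$.

\begin{lem}\label{submod}
Each of $\delta$, $\delta_J$, $\delta^*$ is submodular. That is, as a function $h$ on finite subsemigroups it satisfies $h(\gen{F\cup G})+h(F\cap G)\leq h(F)+h(G)$.
\end{lem}

\pf
Every element of $\gen{F\cup G}$ outside $F\cup G$ is the value of a cell of $(F_A\cup G_A)^2$ lying in neither $F_A^2$ nor $G_A^2$. There are $|F_A\cup G_A|^2-|F_A|^2-|G_A|^2+|F_A\cap G_A|^2$ such cells, which proves the claim for $\delta$. For the others, note that an equation over $F$ or $G$ is over $\gen{F\cup G}$, and that an equation over both is over $F\cap G$.
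\epf

\begin{defin}
Configurations $F\subset G$ form a {\em minimal pair} if $|G_A\setminus F_A|\geq2$, $G=\gen{F\cup G_A}$, $\delta(G)=\delta(F)$, and $\delta(H)>\delta(F)$ for every subsemigroup $H$ with $F\subsetneq H\subsetneq G$.
\end{defin}

\begin{defin}
The theory $T$ says that $S$ is a 3-nilpotent semigroup and that the following hold for all integers $s,J,j,m,d\geq0$.
\begin{itemize}
\item[(T1)] Every subsemigroup $F$ with $|F|\leq s$ has $\delta_J(F)\geq0$.
\item[(T2)] For each of the five shapes, at least $m$ equations of that shape have exactly $j$ solutions.
\item[(T3)] For each minimal pair $F\subset G$, every embedding of $F$ into $S$ extends to a homomorphism $G\to S$ which is injective on $G_A$.
\item[(T4)] Let $F$ be a subsemigroup with $|F|\leq s$, and let $\mathcal H$ be the set of subsemigroups $H\supseteq F$ with $|H|\leq s$. Suppose that $\delta_J(H)\geq d$ for all $H\in\mathcal H$. Then each of $A$ and $B$ has an element which lies in no $H\in\mathcal H$ with $\delta_J(H)=d$.
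\end{itemize}
These statements form a computable list of first-order sentences.
\end{defin}

\subsection{The axioms hold almost surely}

In this subsection $S=S(M,\theta)$ is as in Corollary~\ref{model}. Almost surely $M$ is onto, so $B=S^2$ agrees with the notation above. Implied constants may depend on the axiom under consideration, but not on the partition. Put $\mu=a/t$ and $p_j=e^{-\mu}\mu^j/j!$. By Lemma~\ref{central}(i),
\begin{equation}\label{mu}
\mu\sim2L,\qquad p_j\sim t^{-2}\mu^j/j!.
\end{equation}

\begin{lem}\label{indep}
Fix integers $r,j\geq0$. Take $r$ different equations and a set $Z\subseteq A$ of bounded size which contains all their parameters from $A$. The event that each equation has at most $j$ solutions outside $Z$ is independent of the cells in $Z\times Z$, and its probability is $(1+o(1))p_j^r$.
\end{lem}

\pf
Which equations are solved by $y\in A\setminus Z$ depends only on the cells $(y,y)$, $(x,y)$ and $(y,x)$ with $x\in Z$. These sets of cells are disjoint for different $y$ and avoid $Z\times Z$. A given $y$ solves a given equation with probability $1/t$, and two given equations with probability at most $t^{-2}$. So the probability that $a-O(1)$ given elements solve none of them is
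$$\big(1-r/t+O(t^{-2})\big)^{a-O(1)}\sim e^{-r\mu}.$$
Now sum over the possible solution sets. Pairwise disjoint sets contribute $(1+o(1))e^{-r\mu}(\sum_{h\leq j}\mu^h/h!)^r\sim p_j^r$. The others contribute $O(e^{-r\mu}\mu^{rj}/t)$.
\epf

\noindent
We also use Janson's version of Suen's inequality.

\begin{fact}\label{suen}\cite{Jan}
Let $(I_i)$ be finitely many indicator variables. Suppose that a graph on the indices is given, such that any two disjoint sets of indices with no edge between them give independent families. Put $\lambda=\sum_i\mathbb EI_i$, $\Delta=\sum_{\{i,i'\}\text{ edge}}\mathbb E(I_iI_{i'})$ and $\eta=\max_i\sum_{i'\sim i}\mathbb EI_{i'}$. Then $\mathbb P(\sum_iI_i=0)\leq\exp(-\lambda+\Delta e^{2\eta})$.
\end{fact}

\begin{lem}\label{axioms}
Each axiom of $T$ almost surely holds in $S(M,\theta)$.
\end{lem}

\pf
{\em (T1).} Fix a configuration $F$ and $r$ equations over it. Consider the embeddings of $F$ under which each of these equations has at most $J$ solutions. By Lemma~\ref{indep} and (\ref{mu}), their expected number is at most
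$$a^{|F_A|}\,t^{|F_B|-1}\,t^{-|F_A|^2}\cdot O(p_J^r)\ =\ t^{\delta(F)-2r}L^{O(1)}.$$
So for fixed $s,J$ and any fixed integer $d$, Markov's inequality shows that almost surely
\begin{equation}\label{few}
\big|\{F\text{ a subsemigroup}:\ |F|\leq s,\ \delta_J(F)\leq d\}\big|\ \leq\ n^{d+1/2}.
\end{equation}
The case $d=-1$ is (T1).

{\em (T2).} There are at least $at$ equations of a given shape. The number of solutions of each is binomial with parameters $a-O(1)$ and $1/t$, so it equals $j$ with probability $(1+o(1))p_j$. By (\ref{mu}), $at\,p_j\sim\mu^{j+1}/j!\to\infty$. By Lemma~\ref{indep}, two different equations both have exactly $j$ solutions with probability at most $(1+o(1))p_j^2$. Now (T2) follows from Chebyshev's inequality.

{\em (T3).} Let $G_A\setminus F_A=\{g_1,\ldots,g_v\}$. Fix a part-preserving injection $f$ of $F$ into $[n]$ which preserves the zero. Split $A\setminus f(F_A)$ into $v$ nearly equal sets $A_1,\ldots,A_v$. For $\bar y\in A_1\times\cdots\times A_v$, extend $f$ by $g_i\mapsto y_i$. Let $I_{\bar y}$ indicate that the images of the cells in $G_A^2\setminus F_A^2$ satisfy two conditions:
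\begin{itemize}
\item cells with the same value in $G$ have the same value in $M$;
\item cells with a value $b\in F_B$ in $G$ have the value $f(b)$ in $M$.
\end{itemize}
If $f$ is an embedding and some $I_{\bar y}=1$, then the required homomorphism exists. We have
$$\mathbb EI_{\bar y}=t^{|G_B\setminus F_B|-(|G_A|^2-|F_A|^2)}=t^{\delta(G)-\delta(F)-v}=t^{-v}.$$

Join two tuples if they have a common coordinate. Tuples which are not joined use disjoint sets of cells, so Fact~\ref{suen} applies, with $\lambda\geq(\mu/2v)^v$ and $\eta\leq va^{v-1}t^{-v}=o(1)$. Suppose that $\bar y$ and $\bar y'$ agree in exactly $u$ coordinates, where $0<u<v$. Let $H$ be generated by $F$ and the corresponding $g_i$, so that $F\subsetneq H\subsetneq G$. Given $I_{\bar y}=1$, the probability that $I_{\bar y'}=1$ is
$$t^{|G_B\setminus H_B|-(|G_A|^2-|H_A|^2)}=t^{\delta(G)-\delta(H)-(v-u)}\leq t^{-1-(v-u)}.$$
There are $O(a^{2v-u})$ such pairs, so $\Delta=O(\mu^{2v}/t)=o(1)$. Since $v\geq2$, all $I_{\bar y}$ vanish with probability at most $e^{-cL^2}$, for some $c>0$ depending on $v$. There are at most $n^{|F|}$ choices of $f$, so (T3) follows.

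{\em (T4).} Put $r=2d+2$ and $s'=(rs)^2+rs$. We may assume (\ref{few}) with $s'$ in place of $s$. Let $F$ be as in (T4), and let $V$ be the union of all $H\in\mathcal H$ with $\delta_J(H)=d$.

Take such $H_1,\ldots,H_r$. The intersection of $\gen{H_1\cup\cdots\cup H_i}$ with $H_{i+1}$ belongs to $\mathcal H$, so its value under $\delta_J$ is at least $d$. By Lemma~\ref{submod} and induction, $\delta_J(\gen{H_1\cup\cdots\cup H_r})\leq d$. So every $r$-tuple from $V$ lies in a subsemigroup of size at most $s'$ with $\delta_J\leq d$. Hence $|V|^r\leq(s')^rn^{d+1/2}$. This gives $|V|\leq s'\sqrt n<t<a$, which proves (T4).
\epf

\subsection{Completeness}

In a model of $T$, call a finite subsemigroup $F$ {\em strong} if $\delta^*(H)\geq\delta^*(F)$ for all finite subsemigroups $H\supseteq F$. When $F\subseteq H$, an equation over $H$ which is not over $F$ is called {\em new}.

\begin{lem}\label{strong}
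The following hold in every model of $T$.\\
(i) Every finite set is contained in a strong subsemigroup. The subsemigroup $\{\theta\}$ is strong, and no equation over it is sparse.\\
(ii) If $F$ is strong, $F\subseteq H$ and $\delta(H)\leq\delta(F)$, then $\delta(H)=\delta(F)$, no new equation is sparse, and $H$ is strong.\\
(iii) Let $F$ be strong and let $E$ be a sparse equation which is not over $F$. Then $E$ has two parameters $p,q$, both outside $F$. Moreover $H=\gen{F\cup\{p,q\}}$ is strong and free on $\{p,q\}$ over $F$, and $E$ is its only new sparse equation.
\end{lem}

\pf
By (T1), $\delta^*$ takes non-negative integer values. So among the finite subsemigroups containing a given finite set there is one which minimises $\delta^*$, and it is strong. Also $0\leq\delta^*(\{\theta\})\leq\delta(\{\theta\})=0$. This proves (i).

If $F$ is strong, $F\subseteq H$ and $\delta^*(H)\leq\delta^*(F)$, then equality holds and $H$ is strong. This proves (ii).

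If $E$ had only one parameter $p$ outside $F$, then $\delta^*(\gen{F\cup\{p\}})\leq\delta^*(F)+1-2$, which is impossible. So it has two, and $\delta^*(H)\leq\delta^*(F)+2-2$. Equality must hold, which gives the rest of (iii).
\epf

\begin{lem}\label{complete}
Any two models of $T$ are elementarily equivalent.
\end{lem}

\pf
We may assume that the models $S,S'$ are $\omega$-saturated. Call an isomorphism $f:F\to F'$ of configurations {\em good} if $F\subseteq S$ and $F'\subseteq S'$ are strong and, for each equation $E$ over $F$, either $E$ and $f(E)$ have the same finite number of solutions or both have infinitely many. In that case $\delta^*(F)=\delta^*(F')$. The map between the two zeros is good, by Lemma~\ref{strong}(i).

We show that the good maps form a back-and-forth system. By symmetry, Lemma~\ref{strong}(i) and induction, it suffices to extend a good map $f:F\to F'$ to $G$, where $G$ is minimal among the strong subsemigroups which properly contain $F$. There are three cases.

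\smallskip
{\em Case 1: some new equation $E$ over $G$ is sparse.}
By Lemma~\ref{strong}(iii) and minimality, $G$ is free over $F$ on the two parameters of $E$, and $E$ is its only new sparse equation. By (T2), $S'$ has infinitely many equations with the same shape and the same number of solutions as $E$. Choose one, $E'$, which is not over $F'$, and apply Lemma~\ref{strong}(iii) to it. Sending the parameters of $E$ to those of $E'$ gives a good extension of $f$.

\smallskip
{\em Case 2: no new equation over $G$ is sparse, and $\delta(G)=\delta(F)$.}
By Lemma~\ref{strong}(ii) and minimality, $\delta(H)>\delta(F)$ whenever $F\subsetneq H\subsetneq G$. Adjoining only elements of $B$ increases $\delta$. It follows that $v=|G_A\setminus F_A|\geq1$ and that $G=\gen{F\cup G_A}$.

Suppose that $v\geq2$. Then $F\subset G$ is a minimal pair. By (T3), $f$ extends to a homomorphism which is injective on $G_A$. Its image $G'$ satisfies
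$$\delta(G')=\delta(G)-(|G|-|G'|)\leq\delta(F').$$
By Lemma~\ref{strong}(ii), $|G'|=|G|$, the image is strong, and it has no new sparse equation. So the extension is good.

Suppose that $v=1$, say $G_A=F_A\cup\{y\}$. The equality $\delta(G)=\delta(F)$ says that exactly two of the terms over $F$ have the same value at $y$. In other words, $y$ solves exactly one equation $E$ over $F$. The solutions of $E$ in $F$ correspond under $f$ to the solutions of $f(E)$ in $F'$. Since $f$ is good, $f(E)$ has a solution $y'\notin F'$. Then $G'=\gen{F'\cup\{y'\}}$ has $\delta(G')\leq\delta(F')$. By Lemma~\ref{strong}(ii), $y'$ solves no other equation over $F'$, and $G'$ is strong with no new sparse equation. So $y\mapsto y'$ gives a good extension.

\smallskip
{\em Case 3: no new equation over $G$ is sparse, and $\delta(G)>\delta(F)$.}
Put $d=\delta^*(F)$. By Lemma~\ref{strong}(ii) and minimality, $\delta^*(H)\geq d+1$ whenever $F\subsetneq H\subseteq G$. Take $w\in G\setminus F$ and put $G_1=\gen{F\cup\{w\}}$. Then $\delta^*(G_1)=d+1$, and $G_1$ is free on $\{w\}$ over $F$. For a finite subsemigroup $H\supseteq G_1$, Lemma~\ref{submod} and the fact that $G$ is strong give
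$$\delta^*(H)\ \geq\ \delta^*(H\cap G)+\delta^*(\gen{H\cup G})-\delta^*(G)\ \geq\ d+1.$$
So $G_1$ is strong, and $G=G_1$.

In $S'$, all finite subsemigroups $H\supseteq F'$ have $\delta_J(H)\geq\delta^*(H)\geq d$. So (T4) applies to $F'$ for all $J$ and all $s\geq|F'|$, and its conclusion gets stronger as $s$ and $J$ increase. By saturation there is $w'$, in the same part as $w$, such that $\delta^*(H)\geq d+1$ for every finite subsemigroup $H\supseteq F'\cup\{w'\}$. Then $w'\notin F'$, and $G'=\gen{F'\cup\{w'\}}$ has $\delta^*(G')=d+1$. So $G'$ is strong, is free on $\{w'\}$ over $F'$, and has no new sparse equation. Thus $w\mapsto w'$ gives a good extension.
\epf

\noindent
{\bf Proof of Theorem~\ref{main}.}
By Lemma~\ref{axioms} and Corollary~\ref{model}, every finite subset of $T$ holds in a proportion of the semigroups of order $n$ which tends to 1, under both ways of counting. In particular $T$ is consistent, and by Lemma~\ref{complete} it is complete. So for each $\varphi$, exactly one of $\varphi$ and $\neg\varphi$ follows from finitely many axioms, and that sentence has limiting proportion 1. Searching through proofs from $T$ decides which one it is.
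\epf

\begin{rem}
(a) By (T2), the almost sure theory has infinitely many 2-types. So it is not $\omega$-categorical, in contrast with the almost sure theory of graphs.\\
(b) Theorem~\ref{structure}(i) is best possible up to the constant in the exponent. Adjoining an identity to the members of $\mbS_{n-1}$ gives semigroups which are not 3-nilpotent, and Theorem~\ref{structure}(ii) shows that they form a proportion of at least $n^{-(2+o(1))n}$.
\end{rem}

\end{document}
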